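\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\step}[1]{\par\medskip\par\noindent\textit{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Bounds for the Pull-off Force in Adhesive Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The adhesion of a sphere to an elastic half-space is governed by a
semilinear obstacle problem for the half-Laplacian. For a general law
of attraction between the surfaces, with a hard or a soft repulsive
core, we prove that the pull-off force lies between the
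Johnson--Kendall--Roberts value $\frac32\pi Rw$ and the
Derjaguin--Muller--Toporov value $2\pi Rw$. We then show that these
values are the limits of the pull-off force as the range of the
attraction tends to zero and to infinity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the adhesive contact between a sphere of
radius $R$ and an elastic half-space. In the usual Hertzian
approximation it is described by the problem
\begin{equation}\label{eq:P}\tag{$P_\beta$}
\begin{gathered}
u(x)=d+\frac{|x|^2}{2R}-\frac1{\pi E}\int_{\R^2}\frac{\sigma(\xi)}{|x-\xi|}\,d\xi,\\
u\geq0,\quad \sigma\leq\beta(u)\quad\text{in }\R^2,\qquad
\sigma=\beta(u)\quad\text{in }\{u>0\}.
\end{gathered}
\end{equation}
Here $u$ is the gap between the two bodies, $\sigma$ is the tensile
stress on their surfaces, $d\in\R$ is the position of the sphere, and
$E$ is the effective elastic modulus; see \cite{Joh,Bar2}. The
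\emph{force law} $\beta$ is a Lipschitz function on $[0,\infty)$ such
that
\begin{equation}\label{eq:decay}
|\beta(t)|\leq C_0(1+t)^{-1-\kappa}\quad\text{for some }C_0,\kappa>0,
\end{equation}
and, for some $h\geq0$,
\begin{equation}\label{eq:sign}
\beta\leq0\ \text{ on }[0,h),\qquad \beta\geq0\ \text{ on }(h,\infty),\qquad
w:=\int_h^\infty\beta(t)\,dt>0.
\end{equation}
The number $w$ is the \emph{work of adhesion}. The Lennard-Jones law
reduces to this class, see Remark~\ref{rem:LJ}.

An \emph{equilibrium} is a pair $(\sigma,d)$, with
$\sigma\in L^1\cap L^\infty(\R^2)$, for which \eqref{eq:P} holds almost
everywhere. We assume neither symmetry nor stability. The \emph{load}
of an equilibrium and the \emph{pull-off force} of the law $\beta$ are
$$
F=\int_{\R^2}\sigma\,dx,\qquad
F^*(\beta)=\sup\{F:(\sigma,d)\text{ is an equilibrium}\}.
$$

There are two classical values for $F^*$. For rigid bodies, Bradley
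\cite{Bra} and Derjaguin \cite{Der} found $2\pi Rw$, and Derjaguin,
Muller and Toporov \cite{DMT} retained this value for elastic bodies
(the DMT theory). Johnson, Kendall and Roberts \cite{JKR} replaced the
force law by a surface energy proportional to the contact area and
found $\frac32\pi Rw$ (the JKR theory). Formally, their model is the
limit of \eqref{eq:P} for the laws
\begin{equation}\label{eq:beta-eps}
\beta_\epsilon(t)=\epsilon^{-1}\beta(t/\epsilon)
\end{equation}
as $\epsilon\to0$. In this limit $\sigma$ vanishes in $\{u>0\}$, and
\begin{equation}\label{eq:FBC}
u(x)\sim4\sqrt{\frac{w}{\pi E}}\,\operatorname{dist}(x,\{u=0\})^{1/2}
\end{equation}
at the edge of the contact set. This is the free boundary condition of
the thin one-phase problem \cite{CRS}.

The disagreement between the two values was explained by Tabor
\cite{Tab}, who argued that they belong to opposite extremes of a
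parameter proportional to $1/\epsilon$. The transition has since been
computed for many particular laws. We mention the numerical solutions
for the Lennard-Jones law in \cite{MYD,Gre}, the closed form solution
of Maugis \cite{Mau} for a piecewise constant law, and the models of
\cite{Bar1,GJ,Sch}; for surveys see \cite{Bar2,CJPB}. On this evidence
it is commonly accepted that the pull-off force lies between the two
classical values, whatever the law. This matters in practice, since
$w$ is inferred from a measured pull-off force while $\beta$ is
unknown. We know of no earlier proof of either inequality for a
general law. Note that \eqref{eq:P} may have several solutions with
the same $d$, and that these are not explicit.

\subsection*{Main results and outline}

We prove that every law satisfying \eqref{eq:decay}--\eqref{eq:sign}
obeys
\begin{equation}\label{eq:main}
\tfrac32\pi Rw<F^*(\beta)\leq2\pi Rw
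\end{equation}
for all $R$ and $E$, and that neither constant can be improved.

\begin{enumerate}[$\bullet$]
\item In \S\ref{s:sym} we show that all equilibria are radial and have
a monotone gap (Theorem~\ref{thm:sym}).
\item In \S\ref{s:upper} we express $2\pi Rw-F$ as a sum of two
nonnegative terms (Theorem~\ref{thm:identity}). The upper bound follows
(Corollary~\ref{cor:upper}).
\item In \S\ref{s:lower} we prove the lower bound
(Theorem~\ref{thm:lower}). The main step is to find a single integral
constraint that forces the load of an equilibrium to exceed
$\frac32\pi Rw$ (Proposition~\ref{prop:key}).
\item In \S\ref{s:limit} we show that $F^*(\beta_\epsilon)$ tends to the
two ends of \eqref{eq:main} as $\epsilon\to0$ and $\epsilon\to\infty$,
and we recover the JKR profile at pull-off (Theorems~\ref{thm:JKR} and
\ref{thm:DMT}). Finally, for $h=0$ and $d\leq0$, we place every
equilibrium between the JKR and DMT load curves
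(Proposition~\ref{prop:curves}).
\end{enumerate}

\subsection*{Notation and preliminaries}

\begin{enumerate}[$\bullet$]
\item \emph{Units.} Measuring lengths in units of $R$ and stresses in
units of $E$ does not change $F/(Rw)$. Hence from now on $R=E=1$, and
$$
u=d+\tfrac12|x|^2-K\sigma,\qquad
K\sigma(x):=\frac1\pi\int_{\R^2}\frac{\sigma(\xi)}{|x-\xi|}\,d\xi.
$$
Radial functions are also written as functions of $r=|x|$.

\item \emph{Harmonic extension.} For $\sigma\in L^1\cap L^\infty$ let
$$
V(x,y)=\frac1\pi\int_{\R^2}\frac{\sigma(\xi)\,d\xi}{(|x-\xi|^2+y^2)^{1/2}},
\qquad y\geq0.
$$
This function is H\"older continuous and tends to zero at infinity.
For $\phi\in H^1(\R^3_+)$ with bounded support,
\begin{equation}\label{eq:weak}
\int_{\R^3_+}\nabla V\cdot\nabla\phi=2\int_{\R^2}\sigma\,\phi(\cdot,0).
\end{equation}
The choice $\phi=(V-b-\delta)_+$, $\delta\to0+$, gives the maximum
principle: for a constant $b\geq0$,
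\begin{equation}\label{eq:MP}
\sigma\leq0\ \text{ a.e.\ in }\{K\sigma>b\}\quad\Longrightarrow\quad
K\sigma\leq b\ \text{ in }\R^2.
\end{equation}
Also, $\nabla K\sigma$ is a multiple of the Riesz transform of
$\sigma$, so $\|\nabla K\sigma\|_{L^p}\leq C_p\|\sigma\|_{L^p}$ for
$1<p<\infty$.

\item \emph{Abel transforms.} As is customary in axisymmetric contact
problems \cite{Sne,Bar2}, we represent a radial $\sigma$ by its line
integrals
\begin{equation}\label{eq:Radon}
P(t)=\int_\R\sigma\big(\sqrt{t^2+\tau^2}\big)\,d\tau
=2\int_t^\infty\frac{\sigma(r)\,r\,dr}{\sqrt{r^2-t^2}},\qquad t\geq0.
\end{equation}
In the variable $t^2$ this is a convolution with the kernel
$(-\tau)_+^{-1/2}$. Thus $P$ is continuous, and H\"older's inequality
gives
\begin{equation}\label{eq:Pbounds}
|P(t)|\leq C\|\sigma\|_{L^1\cap L^6},\qquad
|P(t)-P(0)|\leq C\|\sigma\|_{L^6}\,t^{2/3}.
\end{equation}
Moreover, $F=2\int_0^\infty P$. Using polar coordinates centered at
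$x$ in the definition of $K\sigma(x)$, we find $K\sigma=\A P$, where
$$
\A g(r):=\frac2\pi\int_0^{\pi/2}g(r\cos\theta)\,d\theta
=\frac2\pi\int_0^r\frac{g(t)\,dt}{\sqrt{r^2-t^2}}.
$$
By Fubini's theorem, $\A$ is inverted by
\begin{equation}\label{eq:inv}
\int_0^tg=\int_0^t\frac{\A g(r)\,r\,dr}{\sqrt{t^2-r^2}}
=t\int_0^{\pi/2}\A g(t\sin\theta)\sin\theta\,d\theta.
\end{equation}

\item \emph{The transform of the gap.} For radial $\sigma$ we have
\begin{equation}\label{eq:G}
u=\A G,\qquad G(t):=d+t^2-P(t),\qquad G(0)=u(0).
\end{equation}
Suppose that $u$ is nonnegative and nondecreasing, and let
$c=\inf\{r\geq0:u(r)>0\}$ be the \emph{contact radius}. Applying
\eqref{eq:inv} to $G-u(0)$ and to $G$, we get
\begin{equation}\label{eq:Gfacts}
G\geq u(0)\geq0,\qquad\int_0^tG\leq t\,u(t),\qquad G=0\ \text{ on }(0,c).
\end{equation}
\end{enumerate}

\section{Radial symmetry of equilibria}\label{s:sym}

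The goal of this section is the following result, which makes the
Abel transforms available for all equilibria.

\begin{theorem}[Radial symmetry]\label{thm:sym}
For every equilibrium, $u$ and $\sigma$ are radial, and $u$ is
nondecreasing in $r$.
\end{theorem}

We use moving planes together with a maximum principle for sets of
small measure, in the spirit of \cite{BN}.

\begin{proof}
For $\lambda>0$ put $x^\lambda=(2\lambda-x_1,x_2)$ and consider the
harmonic function
$$
Z_\lambda(x,y)=2\lambda(x_1-\lambda)-V(x,y)+V(x^\lambda,y)
\quad\text{in }\Sigma_\lambda=\{x_1>\lambda,\ y>0\}.
$$
It vanishes for $x_1=\lambda$, and
$Z_\lambda(x,0)=u(x)-u(x^\lambda)$. Let
$$
N_\lambda=\{x:x_1>\lambda,\ u(x)<u(x^\lambda)\},\qquad
\delta_\lambda=\sup_S|N_\lambda\cap S|,
$$
where $S$ runs over the unit squares.

\step{Step 1.} We claim that $Z_\lambda\geq0$ whenever
$\delta_\lambda^{1/2}(1+\lambda^{-2})$ is below a positive constant
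independent of $\lambda$.

Let $\zeta=\max\{-Z_\lambda,0\}$, extended by zero to $\R^3_+$. This
function tends to zero at infinity and is supported in the slab
$0\leq x_1-\lambda\leq\|V\|_\infty/\lambda$. In $N_\lambda$ we have
$u(x^\lambda)>0$, and so, for a.e.\ $x\in N_\lambda$,
$$
\sigma(x)-\sigma(x^\lambda)\leq\beta(u(x))-\beta(u(x^\lambda))\leq L\zeta(x,0),
$$
with $L$ the Lipschitz constant of $\beta$. Let $\eta$ be a cutoff
equal to $1$ in $B_\rho$ and to $0$ outside $B_{2\rho}$, with
$|\nabla\eta|\leq2/\rho$. Testing \eqref{eq:weak} and its reflection
with $\eta^2\zeta$ yields
$$
\int_{\R^3_+}|\nabla(\eta\zeta)|^2
\leq2L\int_{N_\lambda}(\eta\zeta)^2dx+\int_{\R^3_+}\zeta^2|\nabla\eta|^2.
$$
On each square $S$ of a grid, use H\"older's inequality and the trace
embedding of $H^1(S\times(0,1))$ in $L^4(S)$. Summing, and applying
Poincar\'e's inequality in the slab, we obtain
$$
\int_{N_\lambda}(\eta\zeta)^2dx
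\leq C\delta_\lambda^{1/2}(1+\lambda^{-2})\int_{\R^3_+}|\nabla(\eta\zeta)|^2.
$$
Under the smallness assumption this term is absorbed. The remaining
term is at most $C\lambda^{-1}\sup_{\R^3_+\setminus B_\rho}\zeta^2$,
which tends to zero as $\rho\to\infty$. Hence $\zeta=0$.

\step{Step 2.} Since $\delta_\lambda\leq C/\lambda$, Step 1 applies
for all large $\lambda$. Let $\lambda_0$ be the infimum of those
$\lambda>0$ for which $Z_\mu\geq0$ for all $\mu\geq\lambda$, and
suppose that $\lambda_0>0$. Then $Z_{\lambda_0}$ is nonnegative and
unbounded, hence positive in $\Sigma_{\lambda_0}$.

Assume that $x_1>\lambda_0$ and $u(x)=u(x^{\lambda_0})>0$. Near these
two points $\sigma=\beta(u)$ is H\"older continuous, so $V$ is $C^1$ up
to the boundary there, and
$$
\partial_yZ_{\lambda_0}(x,0)=2\beta(u(x))-2\beta(u(x^{\lambda_0}))=0.
$$
This contradicts Hopf's lemma. Thus every $x$ with $x_1>\lambda_0$
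satisfies one of the following:
\begin{enumerate}[(a)]
\item $u(x)>u(x^{\lambda_0})$;
\item $x^{\lambda_0}$ belongs to the compact set $\Lambda=\{u=0\}$.
\end{enumerate}
Now let $\lambda\to\lambda_0-$. A point of type (a) eventually lies
outside $N_\lambda$. A point of type (b) in $N_\lambda$ has
$x^{\lambda_0}\in\Lambda$ and $x^\lambda\notin\Lambda$, and the measure
of such points tends to zero, because translations are continuous in
$L^1$. Therefore $|N_\lambda\cap B_\rho|\to0$ for every $\rho$. Since
$V$ vanishes at infinity, $N_\lambda\setminus B_\rho$ lies in a strip
whose width tends to zero as $\rho\to\infty$, uniformly for
$\lambda\in[\lambda_0/2,\lambda_0]$. Hence $\delta_\lambda\to0$, and
Step 1 contradicts the definition of $\lambda_0$.

Thus $u(x)\geq u(x^\lambda)$ whenever $x_1>\lambda\geq0$. The same
holds in every direction, so $u$ is radial and nondecreasing. Finally,
$\sigma$ is radial, since it is determined by $K\sigma$.
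\end{proof}

\section{An exact identity and the upper bound}\label{s:upper}

With a radial $\sigma$ we associate the quantity
\begin{equation}\label{eq:Q}
Q=\int_0^\infty\frac{(P(t)-P(0))^2}{t^2}\,dt,
\end{equation}
which is finite by \eqref{eq:Pbounds}.

\begin{theorem}[Load identity]\label{thm:identity}
Every equilibrium satisfies
\begin{equation}\label{eq:identity}
F+Q=2\pi\int_{u(0)}^\infty\beta(t)\,dt.
\end{equation}
\end{theorem}

We obtain this by multiplying the equation by $u'$ and integrating in
$r$. That step is Derjaguin's computation \cite{Der}; for elastic
bodies it is known as the self-consistency relation \cite{Bar1}. What
we add is that the elastic term in this relation is the integral of a
square.

\begin{lemma}[The elastic term]\label{lem:square}
If $\sigma\in L^1\cap L^6(\R^2)$ is radial, then
$$
-2\pi\int_0^\infty\sigma(r)\,(K\sigma)'(r)\,dr=Q.
$$
\end{lemma}

\begin{proof}
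Both sides are continuous quadratic forms on the radial functions in
$L^1\cap L^6$. For the right side this is \eqref{eq:Pbounds}. The left
side equals $-\int_{\R^2}\sigma\,\partial_rK\sigma\,|x|^{-1}dx$, where
$\sigma\nabla K\sigma\in L^1\cap L^3$ and
$|x|^{-1}\in L^\infty+L^{3/2}$.

The Gaussians $\sigma_a=e^{-ar^2}$, $a>0$, span a dense subspace, by
the Hahn--Banach theorem and the injectivity of the Laplace transform.
It therefore suffices to compare the symmetric bilinear forms on
$\sigma_a$ and $\sigma_b$. The transform of $\sigma_a$ is
$P_a=\sqrt{\pi/a}\,e^{-at^2}$. Since $K\sigma_b=\A P_b$,
$$
-\int_0^\infty\sigma_a(K\sigma_b)'dr
=\frac2\pi\sqrt{\frac\pi b}\int_0^{\pi/2}\frac{b\cos^2\theta\,d\theta}{a+b\cos^2\theta}
=\sqrt{\frac\pi b}\left(1-\sqrt{\frac a{a+b}}\right).
$$
After symmetrization and multiplication by $2\pi$ this becomes
$$
\frac{\pi^{3/2}}{\sqrt{ab}}\big(\sqrt a+\sqrt b-\sqrt{a+b}\big)
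=\frac\pi{\sqrt{ab}}\int_0^\infty\frac{(1-e^{-at^2})(1-e^{-bt^2})}{t^2}\,dt,
$$
where we used $\int_0^\infty(1-e^{-at^2})t^{-2}dt=\sqrt{\pi a}$. The
last expression is the bilinear form of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
By Theorem~\ref{thm:sym}, $u$ is radial. As
$u\in W^{1,6}_{\mathrm{loc}}(\R^2)$, its profile is locally absolutely
continuous on $[0,\infty)$. We have $u'=0$ a.e.\ in $\{u=0\}$, so
$\sigma u'=\beta(u)u'$ a.e. Consequently
$$
2\pi\int_{u(0)}^\infty\beta
=2\pi\int_0^\infty\sigma\,\big(r-(K\sigma)'\big)\,dr=F+Q
$$
by Lemma~\ref{lem:square}.
\end{proof}

\begin{corollary}[Upper bound]\label{cor:upper}
Every equilibrium satisfies $F+Q\leq2\pi w$ and $F<2\pi w$.
\end{corollary}

\begin{proof}
By \eqref{eq:sign}, the integral in \eqref{eq:identity} is at most $w$.
If $Q=0$, then $P$ is constant and integrable, so $F=0$.
\end{proof}

\begin{remark}\label{rem:LJ}
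The Lennard-Jones law
$\beta(t)=\frac{8w}{3h}\big((h/t)^3-(h/t)^9\big)$ is singular at $0$,
and its equilibria are the solutions of $\sigma=\beta(u)$ with $u>0$.
They satisfy \eqref{eq:identity}, because $u-t_1$ solves \eqref{eq:P}
for the law $\beta(t_1+\cdot)$ when $t_1>0$ is small. Fix
$t_0\in(0,h)$ with $\int_{t_0}^\infty\beta<0$. By \eqref{eq:identity},
a Lennard-Jones equilibrium with $F\geq0$ has $u>t_0$, and an
equilibrium for $\beta(t_0+\cdot)$ with $F\geq0$ has $u>0$. So the two
laws have the same equilibria with nonnegative load, up to the shift by
$t_0$. In particular, \eqref{eq:main} and
Theorems~\ref{thm:JKR} and \ref{thm:DMT} hold for the Lennard-Jones law.
\end{remark}

\section{The lower bound}\label{s:lower}

We now turn to the harder half of \eqref{eq:main}.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an equilibrium with $F>\frac32\pi w$.
\end{theorem}

When $h=0$, by \eqref{eq:identity} it is enough to find an equilibrium
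with $u(0)=0$ and $Q<F/3$. In the JKR theory, the state at pull-off has
$d=a^2/3$ and $P=(d+t^2)\chi_{(0,a)}$, where $a$ is the contact radius.
It satisfies $Q=F/3$ and
\begin{equation}\label{eq:constraint}
d=\frac{a^2}3,\qquad\int_{a/3}^\infty\frac{P(t)}{t^2}\,dt=\frac{4a}3.
\end{equation}
The next proposition shows that this state is extremal under
\eqref{eq:constraint}. The force law plays no role in it.

\begin{proposition}[Extremality of the JKR state]\label{prop:key}
Let $\sigma\in L^1\cap L^\infty(\R^2)$ be radial. Suppose that
$u=d+r^2/2-K\sigma$ is nonnegative and nondecreasing, that
$\sigma\geq0$ a.e.\ in $\{u>0\}$, and that \eqref{eq:constraint} holds
for some $a>0$. Then
$$
u(0)=0,\qquad P\geq0,\qquad |P(t)-P(0)|\leq t^2,\qquad Q<F/3.
$$
\end{proposition}

\begin{proof}
Replacing $\sigma(x)$ by $\sigma(ax)/a$ and $u(x)$ by $u(ax)/a^2$, we
may assume that $a=1$. Then
$$
P(t)+G(t)=\tfrac13+t^2.
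$$
We have $G=0$ on $(0,c)$ and $\sigma\geq0$ on $(c,\infty)$. Hence
$P\geq0$ everywhere.

\step{Step 1.} We show that $1/3<c<1$. For $t>0$ let
$J(t)=\int_t^\infty P(\tau)\tau^{-2}d\tau$. By \eqref{eq:Radon} and
Fubini's theorem,
\begin{equation}\label{eq:PJ}
tJ(t)=2\int_t^\infty\sigma(r)\frac{\sqrt{r^2-t^2}}{r}\,dr\leq P(t)
\qquad\text{for }t\geq c,
\end{equation}
and the inequality is strict if $J(t)>0$. If $c\leq1/3$, this gives
$P(1/3)>\frac13J(1/3)=4/9$, that is, $G(1/3)<0$, against
\eqref{eq:Gfacts}. So $c>1/3$. In particular, $u(0)=0$ and $P(0)=1/3$.

Put $M(t)=\int_0^tG(\tau)\tau^{-2}d\tau$. Integrating $(P+G)\tau^{-2}$
from $1/3$ to $t$ and using $J(1/3)=4/3$, we find
\begin{equation}\label{eq:MJ}
M(t)-J(t)=\ell(t):=t-\frac23-\frac1{3t}=\frac{(t-1)(3t+1)}{3t}.
\end{equation}
Let $m=M(1)=J(1)$. If $m=0$, then $G=0$ on $(0,1)$ and $P=0$ on
$(1,\infty)$. This is impossible, as both functions are continuous and
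$P(1)+G(1)>0$. Thus $m>0$, and $c<1$.

\step{Step 2.} We derive pointwise bounds. By \eqref{eq:PJ} and
\eqref{eq:MJ}, $P\geq tM-t\ell$ for $t\geq c$. Dropping $M\geq0$ and
using $c>1/3$, we get
\begin{equation}\label{eq:Plow}
P(t)\geq\frac{(1-t)(1+3t)}3\geq\frac{1-t^2}2\qquad\text{for }c\leq t\leq1.
\end{equation}
In terms of $G$, the same inequality $P\geq tM-t\ell$ reads
$$
(tM)'=M+\frac Gt\leq2t-\frac23\qquad\text{for }t\geq c.
$$
It follows that $0\leq G\leq2t^2$ for all $t$, which is the bound
$|P-P(0)|\leq t^2$. Also, since $M(c)=0$,
\begin{equation}\label{eq:m}
m\leq\int_{1/3}^1\Big(2t-\frac23\Big)dt=\frac49.
\end{equation}

\step{Step 3.} We write $F-3Q$ in terms of $\sigma$. From
$PG=P(\frac13+t^2)-P^2$ we have
$$
F-3Q=\int_0^\infty\frac{3PG+P(1-t^2)-\frac13}{t^2}\,dt.
$$
On $(0,1)$ substitute $P=\frac13+t^2-G$ in the term $P(1-t^2)$. The
terms containing neither $P$ nor $G$ then contribute
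$$
\int_0^1\Big(\frac23-t^2\Big)dt-\int_1^\infty\frac{dt}{3t^2}=0.
$$
Therefore, by \eqref{eq:Plow},
\begin{align*}
F-3Q&=\int_0^1\frac{G\,(3P-1+t^2)}{t^2}\,dt
+\int_1^\infty\frac{P\,(3G+1-t^2)}{t^2}\,dt\\
&\geq\int_0^1\frac{PG}{t^2}\,dt+3\int_1^\infty\frac{PG}{t^2}\,dt
-\int_1^\infty P\,(1-t^{-2})\,dt.
\end{align*}
In the first two integrals only $t>c$ matters, and for such $t$ we have
$P(t)\geq2\int_{\max\{t,1\}}^\infty\sigma\,dr$. In the third we insert
\eqref{eq:Radon}. Changing the order of integration, we arrive at
\begin{equation}\label{eq:final}
F-3Q\geq2\int_1^\infty\sigma(r)\big(3M(r)-2m-k(r)\big)\,dr,
\end{equation}
where
$$
k(r)=r\int_1^r\frac{1-t^{-2}}{\sqrt{r^2-t^2}}\,dt
=r\arccos\frac1r-\frac{\sqrt{r^2-1}}r.
$$

\step{Step 4.} We claim that $3M-2m>k$ on $(1,\infty)$. On this
interval $M\geq m$, and $M\geq\ell$ by \eqref{eq:MJ}. With
\eqref{eq:m} this gives
$$
3M-2m\geq\max\{\ell,\ 3\ell-\tfrac89\}.
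$$
Writing $\theta=\arccos(1/r)$, we have
$k'=\theta+\sin\theta\cos\theta$. So $k$ is convex and $k'\leq\pi/2$.
The function $\ell$ is concave, with $\ell'\geq1$. Moreover,
$k(1)=\ell(1)=0$ and
$$
k(\sqrt2)=\frac{\pi-2}{2\sqrt2}<\frac12<\frac{5\sqrt2-4}6=\ell(\sqrt2).
$$
Hence $\ell>k$ on $(1,\sqrt2]$. The function $3\ell-\frac89-k$ is
increasing and is positive at $\sqrt2$. This proves the claim.

On $(1,\infty)$ the function $\sigma$ is nonnegative, and it is not
identically zero because $J(1)>0$. Now \eqref{eq:final} yields $F>3Q$.
\end{proof}

It remains to find an equilibrium that meets the constraint. We use
the fixed point result in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\mbox{}
\step{Step 1.} Suppose first that $h=0$, so that $\beta\geq0$. For
$d>0$ set
$$
\Phi(P,d)=\int_{a/3}^\infty\frac{P(t)}{t^2}\,dt-\frac{4a}3,\qquad a=\sqrt{3d}.
$$
By Theorem~\ref{thm:sym} and \eqref{eq:Gfacts}, every equilibrium with
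$d>0$ satisfies $0\leq P\leq d+t^2$. By Corollary~\ref{cor:upper},
$\Phi\leq9\pi w/a^2-4a/3$. Hence $\Phi<0$ for all equilibria with $d$
large.

Next, $\Phi>0$ for all equilibria with $d>0$ small. Otherwise there
are equilibria with $d_j\to0$ and $\Phi(P_j,d_j)\leq0$. The $P_j$ are
locally bounded and tend to zero in $L^1_{\mathrm{loc}}$. Thus
$\A P_j\to0$ and $u_j\to r^2/2$ pointwise, and the contact radii tend
to zero. By Fatou's lemma, for $t>0$,
$$
\liminf_{j\to\infty}P_j(t)\geq\int_\R\beta\big(\tfrac12(t^2+\tau^2)\big)\,d\tau.
$$
The right side is positive for small $t$, a contradiction.

We now apply Lemma~\ref{lem:fixed} with $f(r,t)=\beta(t)$ and
$I=[d_1,d_2]$, where $d_1>0$ is small and $d_2$ is large. The endpoint
alternatives have just been excluded, so we obtain an equilibrium
satisfying \eqref{eq:constraint}. By Proposition~\ref{prop:key} and
\eqref{eq:identity},
$$
2\pi w=F+Q<\tfrac43F.
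$$

\step{Step 2.} For general $h$, apply Step 1 to the law
$\beta(h+\cdot)$, which has the same $w$, and add $h$ to the position
and to the gap. We get radial $\bar\sigma$ and
$\bar u=d+r^2/2-K\bar\sigma$, with $d>0$, such that
$$
\bar u\geq h,\qquad\bar\sigma\leq\beta(\bar u),\qquad
\bar F:=\int_{\R^2}\bar\sigma>\tfrac32\pi w.
$$
Let $\sigma$ and $u$ be given by Lemma~\ref{lem:fixed} with $I=\{d\}$,
$\Phi=0$ and $f(r,t)=\beta(\min\{t,\bar u(r)\})$. On the set where
$u-\bar u=K(\bar\sigma-\sigma)$ is positive, we have
$\sigma=\beta(\bar u)\geq\bar\sigma$. By \eqref{eq:MP}, $u\leq\bar u$.
Hence $f(r,u)=\beta(u)$, and $(\sigma,d)$ is an equilibrium. Finally,
$\A(P-\bar P)=\bar u-u\geq0$, so \eqref{eq:inv} with $t\to\infty$
gives $F\geq\bar F$.
\end{proof}

\section{The limits of short and long range}\label{s:limit}

In this section $\beta$ is fixed, $\beta_\epsilon$ is given by
\eqref{eq:beta-eps}, and the constants $C$ depend only on $\beta$. All
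the laws $\beta_\epsilon$ have the same work of adhesion $w$. We begin
with a bound that is uniform in $\epsilon$.

\begin{lemma}[Uniform growth]\label{lem:growth}
Every equilibrium with $F\geq0$ satisfies
$$
u(r)\geq r^2/12\qquad\text{for }r\geq r_0:=(12\pi w)^{1/3}.
$$
\end{lemma}

\begin{proof}
Let $Y=P-P(0)$. Then
$G=u(0)+t^2-Y\geq\frac12t^2-\frac12Y^2t^{-2}$. By \eqref{eq:Gfacts} and
Corollary~\ref{cor:upper},
\[
r\,u(r)\geq\int_0^rG\geq\frac{r^3}6-\frac Q2\geq\frac{r^3}6-\pi w.\qedhere
\]
\end{proof}

\subsection{The JKR limit}

\begin{theorem}[Short range]\label{thm:JKR}
For $0<\epsilon\leq1$,
$$
0<F^*(\beta_\epsilon)-\tfrac32\pi w\leq C\epsilon^{\kappa/(2+\kappa)}.
$$
Moreover, if $\epsilon_j\to0$ and $u_j$ are the gaps of equilibria for
$\beta_{\epsilon_j}$ whose loads tend to $\frac32\pi w$, then $u_j$
converges locally uniformly to
$$
u_*=\A\big[(t^2+a^2/3)\chi_{(a,\infty)}\big],\qquad a=(9\pi w/8)^{1/3}.
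$$
\end{theorem}

The function $u_*$ is the JKR gap at pull-off. It vanishes for
$r\leq a$, and $u_*(r)\sim4\sqrt{w(r-a)/\pi}$ as $r\to a+$, which is
\eqref{eq:FBC}.

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound we may
assume, by Corollary~\ref{cor:upper}, that $\epsilon$ is so small that
$\eta=\epsilon^{\kappa/(2+\kappa)}$ satisfies
$\epsilon h<\eta<r_0^2/12$. Take any equilibrium for $\beta_\epsilon$
with $F\geq0$, and let
$$
b=\inf\{r\geq0:u(r)>\eta\},\qquad
e_1=\int_0^b(G-u(0)),\qquad e_2=\int_b^\infty P.
$$

\step{Step 1.} We show that $0\leq e_1,e_2\leq C\eta$. By
Lemma~\ref{lem:growth}, $b\leq r_0$, and \eqref{eq:Gfacts} gives
$0\leq e_1\leq b\eta$. For $r>b$ we have
$0\leq\sigma\leq C_0\epsilon^\kappa u^{-1-\kappa}$. Hence $P\geq0$ on
$(b,\infty)$ and, by Lemma~\ref{lem:growth} again,
$$
e_2\leq\pi\int_b^\infty\sigma\,r\,dr
\leq C\epsilon^\kappa(\eta^{-1-\kappa}+1)\leq C\eta.
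$$

\step{Step 2.} We compare $Y=P-P(0)$ with the function $Y_b$ equal to
$t^2$ on $(0,b)$ and to $-b^2/3$ on $(b,\infty)$. Since
$Y=t^2-(G-u(0))$,
\begin{equation}\label{eq:Fb}
F=2\big(P(0)b+\tfrac13b^3-e_1+e_2\big),
\end{equation}
and
$$
\int_0^\infty\frac{Y_b^2}{t^2}\,dt=\frac49b^3,\qquad
\int_0^\infty\frac{YY_b}{t^2}\,dt\geq\frac{b^3}3-e_1+\frac{P(0)b}3-\frac{e_2}3.
$$
Expanding $D:=\int_0^\infty(Y-Y_b)^2t^{-2}dt$, we deduce
$$
Q\geq D+\tfrac29b^3+\tfrac23P(0)b-2e_1-\tfrac23e_2
=D+\tfrac13F-\tfrac43(e_1+e_2).
$$
As $F+Q\leq2\pi w$, it follows that
\begin{equation}\label{eq:stab}
F+\tfrac34D\leq\tfrac32\pi w+e_1+e_2.
\end{equation}
With Step 1, this proves the upper bound.

\step{Step 3.} Along the sequence in the statement we have $D\to0$, by
\eqref{eq:stab}. On $(r_0,r_0+1)$ both $P$ and $P-P(0)+b^2/3$ then tend
to zero in $L^1$, so $P(0)-b^2/3\to0$. Now \eqref{eq:Fb} gives
$\frac43b^3\to\frac32\pi w$, that is, $b\to a$. In particular $b>0$ for
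large $j$, so $u_j(0)\leq\eta\to0$ and $d=P(0)+u_j(0)\to a^2/3$. By
Step 1,
$$
G\to(t^2+a^2/3)\chi_{(a,\infty)}\quad\text{in }L^1_{\mathrm{loc}}[0,\infty).
$$
Hence $u_j=\A G\to u_*$ in $L^1_{\mathrm{loc}}(\R^2)$. The convergence
is locally uniform, because the $u_j$ are nonnegative and monotone,
$u_*$ is continuous, and $u_*(0)=0$.
\end{proof}

\subsection{The DMT limit}

\begin{theorem}[Long range]\label{thm:DMT}
For $\epsilon\geq1$,
$$
0\leq2\pi w-F^*(\beta_\epsilon)\leq C\epsilon^{-3/4}.
$$
\end{theorem}

\begin{proof}
The first inequality is Corollary~\ref{cor:upper}. For the second,
take the equilibrium found in Step 1 of the proof of
Theorem~\ref{thm:lower} for the law $\beta_\epsilon(\epsilon h+\cdot)$.
Its load is $2\pi w-Q$, and by Step 2 of that proof this is at most
$F^*(\beta_\epsilon)$. By \eqref{eq:decay} and Lemma~\ref{lem:growth},
$$
\sigma(r)\leq C\epsilon^{-1}(1+r^2/\epsilon)^{-1-\kappa},
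$$
so $P\leq C\epsilon^{-1/2}$. With Proposition~\ref{prop:key} we obtain
$|P-P(0)|\leq\min\{t^2,C\epsilon^{-1/2}\}$, and therefore
$Q\leq C\epsilon^{-3/4}$.
\end{proof}

\subsection{The load curves}

We close with a complement to \eqref{eq:main}. When the sphere is
pressed into the half-space, the two classical theories bound the load
of every equilibrium at each position.

\begin{proposition}\label{prop:curves}
Let $h=0$ and $d\leq0$, and let $a>\sqrt{|d|}$ be determined by
$(a^2+d)^2=2\pi wa$. Then every equilibrium at position $d$ satisfies
$$
2da+\tfrac23a^3\leq F\leq2\pi w-\tfrac43|d|^{3/2}.
$$
\end{proposition}

The left side is the JKR load, and the right side is the DMT load in
the form used in \cite{Mau}.

\begin{proof}
We have $P=d+t^2$ on $(0,c)$ and $P\geq0$ on $[c,\infty)$; in
particular $PG\geq0$. If $c=0$, then $0\leq P(0)=d-u(0)$, which forces
$d=u(0)=0$. So in all cases $u(0)=0$, $P(0)=d$, and $F+Q=2\pi w$. Since
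$P-d\geq\min\{t^2,|d|\}$, we get $Q\geq\frac43|d|^{3/2}$, which is the
upper bound.

For the lower bound, write the identity as
$$
2\pi w=\int_0^\infty\Big(2P+\frac{(P-d)^2}{t^2}\Big)dt
=\int_0^\infty\Big(\omega P+\frac{d^2-PG}{t^2}\Big)dt,
\qquad\omega(t)=3+\frac{|d|}{t^2}.
$$
By the choice of $a$, the same equalities hold for
$P_*=(d+t^2)\chi_{(0,a)}$ and $G_*=d+t^2-P_*$, and $P_*G_*=0$.
Subtracting gives $\int_0^\infty\omega(P-P_*)\geq0$. Now $\omega$ is
nonincreasing, while $P\leq P_*$ on $(0,a)$ and $P\geq P_*$ on
$(a,\infty)$. Hence $\omega(a)\int_0^\infty(P-P_*)\geq0$, that is,
$F\geq2\int_0^\infty P_*=2da+\frac23a^3$.
\end{proof}

\appendix

\section{}\label{s:appendix}

Here we prove the existence result used in \S\ref{s:lower}. It rests
on Ky Fan's theorem \cite{Fan}: if $X$ is a nonempty compact convex
subset of a locally convex Hausdorff space, then a map with closed
graph from $X$ to the nonempty convex subsets of $X$ has a fixed point.

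\begin{lemma}\label{lem:fixed}
Let $f$ be continuous on $[0,\infty)^2$, with
$$
|f(r,t)|\leq C_1(1+\min\{t,r^2\})^{-1-\kappa}.
$$
Let $I=[d_1,d_2]\subset[0,\infty)$, and let $\Phi(P,d)$ be a real
function such that $\Phi(P_j,d_j)\to\Phi(P,d)$ whenever $P_j\to P$
pointwise and boundedly and $d_j\to d$ in $I$. Then there are a radial
$\sigma\in L^1\cap L^\infty(\R^2)$ and $d\in I$ such that
$u=d+r^2/2-K\sigma$ satisfies
$$
u\geq0,\quad\sigma\leq f(r,u)\quad\text{in }\R^2,\qquad
\sigma=f(r,u)\quad\text{in }\{u>0\},
$$
and one of the following holds:
\begin{enumerate}[\upshape (i)]
\item $\Phi(P,d)=0$;
\item $\Phi(P,d)<0$ and $d=d_1$;
\item $\Phi(P,d)>0$ and $d=d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H\geq1$ let $g(r)=C_1(1+(r^2/2-H)_+)^{-1-\kappa}$. This function
is nonincreasing, so $Kg\leq2\int_0^\infty g\,dr\leq C\sqrt H$. Fix $H$
so large that $Kg\leq H$, and set $\rho=2\sqrt H$ and
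$N=\max\{C_1,2\rho/\pi\}$. The set
$$
\mathcal S=\{\sigma\text{ radial}:-g-N\chi_{B_\rho}\leq\sigma\leq g\}
$$
is convex, and it is compact and metrizable in the weak topology of
$L^2$. Its elements have a common majorant in $L^1\cap L^\infty$. Hence
weak convergence in $\mathcal S$ implies bounded pointwise convergence
of $P$ and of $K\sigma$.

For $(\sigma,d)\in\mathcal S\times I$ we have $u\geq r^2/2-H$. Thus
$\{u\leq0\}\subset B_\rho$, and $|f(r,u)|\leq g$ in $\{u\geq0\}$. Let
$T(\sigma,d)$ consist of the pairs $(\sigma',d')$, where $d'$ is the
point of $I$ nearest to $d+\Phi(P,d)$, and $\sigma'$ is any radial
measurable function with
$$
\sigma'=f(r,u)\text{ in }\{u>0\},\quad
-N\leq\sigma'\leq f(r,0)\text{ in }\{u=0\},\quad
\sigma'=-N\text{ in }\{u<0\}.
$$
This is a nonempty convex subset of $\mathcal S\times I$. The largest
value allowed for $\sigma'(r)$ is an upper semicontinuous function of
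$u(r)$, and the smallest is lower semicontinuous. By Fatou's lemma,
$T$ has closed graph. So $T$ has a fixed point $(\sigma,d)$, and the
equation $d'=d$ gives one of (i)--(iii).

It remains to see that $\{u<0\}$ is empty. The Hertz pressure
$p=\frac2\pi(\rho^2-r^2)_+^{1/2}$ has the transform $(\rho^2-t^2)_+$.
Therefore $Kp=\rho^2-r^2/2$ in $B_\rho$, and $Kp\leq\rho^2/2$
elsewhere. It follows that $K(\sigma+p)=d+\rho^2-u$ in $B_\rho$, while
$K(\sigma+p)\leq H+\rho^2/2<d+\rho^2$ outside $B_\rho$. Consequently
$$
\{K(\sigma+p)>d+\rho^2\}=\{u<0\}.
$$
On this set $\sigma+p=p-N\leq0$, so it is empty by \eqref{eq:MP}.
\end{proof}

\end{document}
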